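\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nri}{n\rightarrow\infty}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eitheta}{e^{i\theta}}
\DeclareMathOperator{\supp}{supp}

\title[]{Ratio Asymptotics, Long Division, and Weak Asymptotic Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Simanek on orthogonal polynomials for a compactly supported measure in the complex plane. The theorem says that the ratios of consecutive monic orthogonal polynomials converge near infinity exactly when the rescaled diagonals of the Bergman shift matrix converge, and that the moments of the measures $|\varphi_n|^2d\mu$ then converge as well. Our proof uses division of polynomials in place of determinants, resolvents, and sums over paths. It also identifies all of the limits.
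\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout this paper, $\mu$ is a finite positive Borel measure on $\bbC$ with compact and infinite support, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $L^2(\mu)$. For each $n\geq0$ there is exactly one monic polynomial $\Phi_n$ of degree $n$ that is orthogonal to every polynomial of lower degree. We put $\kappa_n=\|\Phi_n\|^{-1}$, so that $\varphi_n=\kappa_n\Phi_n$ is the orthonormal polynomial of degree $n$.

We are concerned with three ways of describing these polynomials for large $n$. Far from the support, one asks for \textit{ratio asymptotics}, meaning convergence of $\Phi_n/\Phi_{n+1}$. On the support, one asks about the probability measures $|\varphi_n|^2d\mu$, whose weak limit points are known as \textit{weak asymptotic measures}. The third description comes from the \textit{Bergman shift}, which is multiplication by $z$ on the closure of the polynomials in $L^2(\mu)$. Its matrix $M$ in the basis $\{\varphi_n\}_{n\geq0}$ has entries
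\[
M_{j,k}=\langle z\varphi_{k-1},\varphi_{j-1}\rangle,\qquad j,k\geq1.
\]
These vanish when $j>k+1$, so $M$ is a Hessenberg matrix, and one asks whether its entries converge along each diagonal.

For measures on the real line, the relations among these questions were worked out by Simon \cite{SimonWeak}. For area measure on suitable Jordan regions, Saff and Stylianopoulos \cite{Shift} showed that the diagonals of $M$ converge to the Laurent coefficients of an exterior conformal map. The general case is due to Simanek \cite[Theorem 1.2]{SimHess}. Our purpose is to give a simpler proof of his result, which reads as follows:

\begin{theorem}[Simanek \cite{SimHess}]\label{main}
For every measure $\mu$ as above, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] For some $R>0$ and some function $f$ analytic in $\{z:R<|z|\leq\infty\}$,
\begin{align}\label{ratio}
\lim_{\nri}\frac{\Phi_n(z)}{\Phi_{n+1}(z)}=f(z),\qquad R<|z|\leq\infty.
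\end{align}
\item[(b)] Each of the limits
\begin{align}\label{diag}
a_j=\lim_{\nri}\frac{\kappa_{n-1-j}}{\kappa_{n-1}}M_{n-j,n},\qquad j\geq0,
\end{align}
exists.
\end{enumerate}
When they hold, each of the limits
\begin{align}\label{moment}
s_k=\lim_{\nri}\int z^k|\varphi_n(z)|^2d\mu(z),\qquad k\geq0,
\end{align}
exists, and either one of $f$ and $\{a_j\}_{j\geq0}$ determines $\{s_k\}_{k\geq0}$.
\end{theorem}

\noindent\textit{Remark.} We assume only pointwise convergence in (\ref{ratio}), and we make no assumption on the ratios $\kappa_n/\kappa_{n+1}$.

\vspace{2mm}

The proof in \cite{SimHess} writes $\Phi_n$ as the characteristic polynomial of a truncation of $M$, applies Cramer's rule, and expands the resolvent in powers of that truncation. The entries of these powers are sums over paths. A combinatorial lemma and an induction over all paths then factor each term, one loop at a time, into the quantities in (\ref{diag}). The moments need a second application of this analysis. The later treatment in \cite{SimRel} follows the same route and imports the path analysis from \cite{SimHess}.

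We will not need any powers of $M$. Instead, we divide three times. Dividing $\Phi_n$ by $\Phi_{n+1}$ bounds the Laurent coefficients of the ratio. Dividing the recurrence relation by $\Phi_{n+1}$ gives one identity from which both implications can be read off. Dividing $\Phi_{n+k}$ by $\Phi_n$ gives a quotient whose integral against $|\varphi_n|^2d\mu$ is exactly zero, and this settles the moments.

Several ingredients have precedents. The bound in Lemma \ref{divide} appears in the proof of \cite[Proposition 2.2]{SimHess}, where it comes from the resolvent, and the absence of zeros asserted there is a case of a classical theorem of Fej\'er. A triangular relation between the Laurent coefficients and the diagonals also drives the earlier proofs; see \cite[Lemma 2.3]{SimRel}, and \cite{Beck} for complex Jacobi matrices. What changes here is that the relation is obtained in one line. Dividing a recurrence by one of its terms is a standard device for three-term recurrences. Castillo and Yakubovich \cite[Section 2.1]{CY} recently used it, with a comparison of power series, to pass from limits of coefficients to limits of ratios for a class of recurrences of fixed order. We have not seen the third division used to obtain the moments.

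The same identities evaluate the limits. Our next result is a version for monic polynomials of \cite[Theorems 1.6 and 1.8]{SimHess}. Unlike those results, it allows $\kappa_n/\kappa_{n+1}$ to approach zero.

\begin{theorem}\label{limits}
Suppose the conditions of Theorem \ref{main} hold. Then the series
\[
g(w)=w+a_0+\frac{a_1}{w}+\frac{a_2}{w^2}+\cdots
\]
converges near infinity and is the inverse function of $1/f$ there. Moreover, $s_k$ is the constant term of the Laurent series of $g(w)^k$.
\end{theorem}

Section \ref{proofs} contains the proofs of both theorems and uses none of the works cited above. In Section \ref{examples} we apply them in two familiar settings.

\section{Proof of the Main Theorems}\label{proofs}

Let us write $\rho=\max\{|z|:z\in\supp(\mu)\}$ and $r_n=\Phi_n/\Phi_{n+1}$. We first translate condition (a) into a statement about Laurent coefficients.

\begin{lemma}\label{divide}
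For every $n\geq0$, the polynomial $\Phi_{n+1}$ has no zeros in $\{z:|z|>\rho\}$, and on this set
\begin{align}\label{laurent}
r_n(z)=\sum_{m=0}^{\infty}\frac{c_m(n)}{z^{m+1}},\qquad\text{where } c_0(n)=1\text{ and }|c_m(n)|\leq\rho^m.
\end{align}
Condition \textup{(a)} holds if and only if $c_m=\lim_{\nri}c_m(n)$ exists for every $m$, and in that case $f(z)=\sum_{m\geq0}c_mz^{-m-1}$ near infinity.
\end{lemma}

\begin{proof}
The Laurent coefficients of $r_n$ at infinity are produced by long division. Starting from $P_0=\Phi_n$, we take $c_m(n)$ to be the coefficient of $z^n$ in $P_m$ and form the next remainder
\[
P_{m+1}=zP_m-c_m(n)\Phi_{n+1}.
\]
Every remainder has degree at most $n$. Hence $P_{m+1}\perp\Phi_{n+1}$, which gives $\|P_{m+1}\|\leq\|zP_m\|\leq\rho\|P_m\|$. Likewise $P_m-c_m(n)\Phi_n\perp\Phi_n$, so
\[
|c_m(n)|\,\|\Phi_n\|\leq\|P_m\|\leq\rho^m\|\Phi_n\|.
\]
Thus the series in (\ref{laurent}) converges for $|z|>\rho$, and its product with $\Phi_{n+1}$ equals $\Phi_n$ on that set. A zero of $\Phi_{n+1}$ there would be a zero of $\Phi_n$, and by descent a zero of $\Phi_0=1$. This proves the first statement.

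If every $c_m(n)$ converges, then dominated convergence in (\ref{laurent}) gives (a) with $R=\rho$ and the stated $f$. Conversely, suppose (a) holds and fix $t>\max\{R,\rho\}$. Since $|r_n|\leq(t-\rho)^{-1}$ on the circle $|z|=t$, dominated convergence shows that
$c_m(n)=\frac{1}{2\pi i}\oint_{|z|=t}z^mr_n(z)\,dz$ has a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Expanding $z\Phi_n$ in the orthogonal basis $\{\Phi_j\}_{j\geq0}$ gives
\[
z\Phi_n=\Phi_{n+1}+\sum_{j=0}^na_j(n)\Phi_{n-j},\qquad
a_j(n)=\frac{\langle z\Phi_n,\Phi_{n-j}\rangle}{\|\Phi_{n-j}\|^2}=\frac{\kappa_{n-j}}{\kappa_n}M_{n+1-j,n+1},
\]
so condition (b) says that every $a_j(n)$ converges as $\nri$. Divide by $\Phi_{n+1}$ to get
\begin{align}\label{key}
zr_n=1+\sum_{j=0}^na_j(n)\,r_nr_{n-1}\cdots r_{n-j}.
\end{align}
The Laurent series of $r_n\cdots r_{n-j}$ begins with $z^{-j-1}$. For $n\geq m$, the coefficients of $z^{-m-1}$ in (\ref{key}) therefore satisfy
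\begin{align}\label{tri}
c_{m+1}(n)-a_m(n)=\sum_{j=0}^{m-1}a_j(n)\sum_{i_0+\cdots+i_j=m-j}c_{i_0}(n)\cdots c_{i_j}(n-j).
\end{align}
The right side is a fixed finite sum that involves only $a_j(\cdot)$ with $j<m$ and $c_i(\cdot)$ with $0\leq i\leq m$. Once those sequences are known to converge, $c_{m+1}(n)$ converges if and only if $a_m(n)$ does. By induction on $m$ and Lemma \ref{divide}, conditions (a) and (b) are equivalent. Letting $\nri$ in (\ref{tri}) also shows that $\{a_j\}$ determines $\{c_m\}$, and hence $f$.

Now assume (a), and let $s_k(n)$ be the integral in (\ref{moment}), so that $s_0(n)=1$. For $k\geq1$, divide $\Phi_{n+k}$ by $\Phi_n$:
\[
\Phi_{n+k}=Q_{k,n}\Phi_n+S_{k,n},\qquad Q_{k,n}(z)=z^k+\sum_{i=0}^{k-1}q_{k,i}(n)z^i,\qquad\deg S_{k,n}<n.
\]
Both $\Phi_{n+k}$ and $S_{k,n}$ are orthogonal to $\Phi_n$, and therefore
\begin{align}\label{zero}
0=\int Q_{k,n}|\varphi_n|^2d\mu=s_k(n)+\sum_{i=0}^{k-1}q_{k,i}(n)s_i(n).
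\end{align}
The quotient $Q_{k,n}$ is the polynomial part of the Laurent series of
\[
\frac{\Phi_{n+k}}{\Phi_n}=\frac{1}{r_n\cdots r_{n+k-1}}=z^k\prod_{\ell=0}^{k-1}\left(1+\frac{c_1(n+\ell)}{z}+\frac{c_2(n+\ell)}{z^2}+\cdots\right)^{-1}.
\]
Each $q_{k,i}(n)$ is thus a fixed polynomial in finitely many of the numbers $c_m(n+\ell)$, and it converges to the coefficient of $z^i$ in $f^{-k}$. By (\ref{zero}) and induction on $k$, every $s_k(n)$ converges to a limit determined by $f$, and hence also by $\{a_j\}$.
\end{proof}

To identify the limits, we let $\nri$ in the identities just obtained.

\begin{proof}[Proof of Theorem \ref{limits}]
Since $1/f(z)=z+O(1)$, this function has an analytic inverse $h(w)=w+\sum_{j\geq0}\beta_jw^{-j}$ near infinity. The relation $h(1/f(z))=z$ can be written as
\[
zf=1+\sum_{j=0}^{\infty}\beta_jf^{j+1}.
\]
Comparing coefficients, we see that $\{\beta_j\}$ solves the triangular system for $\{a_j\}$ given by the limit of (\ref{tri}). Hence $\beta_j=a_j$ for all $j$, and $h=g$.

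Let $F_k$ be the polynomial part of $f^{-k}$, that is, the $k$th Faber polynomial of $g$, and let $L$ be the linear functional on polynomials with $L(z^k)=s_k$. Then $L(1)=1$, and the limit of (\ref{zero}) says that $L(F_k)=0$ for $k\geq1$. The functional that sends $P$ to the constant term of $P(g(w))$ takes the same values, because $F_k(g(w))=w^k+O(1/w)$. The polynomials $1,F_1,F_2,\ldots$ form a basis, so the two functionals coincide.
\end{proof}

\section{Measures on the Real Line and on Jordan Regions}\label{examples}

We close by recovering two known results. Let us write $\gamma_n=\kappa_n/\kappa_{n+1}=M_{n+2,n+1}$.

\vspace{2mm}

\noindent\textbf{Example.} Suppose $\supp(\mu)\subseteq\bbR$. Then $M$ is real and symmetric, so $a_0(n)=M_{n+1,n+1}$, $a_1(n)=\gamma_{n-1}^2$, and $a_j(n)=0$ for $j\geq2$. Theorem \ref{main} shows that (a) holds exactly when $M_{n,n}$ and $\gamma_n$ have limits, as was proved by Simon \cite{SimonWeak}. If these limits are $b$ and $\gamma$, then $g(w)=w+b+\gamma^2/w$, and Theorem \ref{limits} gives
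\[
s_k=\int_0^{2\pi}(b+2\gamma\cos\theta)^k\,\frac{d\theta}{2\pi}.
\]

\vspace{2mm}

Next, let $G$ be a bounded Jordan region. Let $\phi_G$ be the conformal map from the exterior of $G$ onto the exterior of the unit disk whose inverse has the form
\[
\psi_G(w)=b_{-1}w+b_0+\frac{b_1}{w}+\cdots,\qquad b_{-1}>0.
\]
By Carath\'eodory's theorem, $\psi_G$ extends continuously to the unit circle.

\begin{corollary}[Simanek \cite{SimHess}]\label{jordan}
If $\varphi_n(z)/\varphi_{n+1}(z)\rightarrow1/\phi_G(z)$ for all large $|z|$, then $M_{n-j,n}\rightarrow b_j$ for each $j\geq-1$, and
\[
\lim_{\nri}\int z^k|\varphi_n(z)|^2d\mu(z)=\int_0^{2\pi}\psi_G(\eitheta)^k\,\frac{d\theta}{2\pi},\qquad k\geq0.
\]
\end{corollary}

\begin{proof}
We have $\gamma_n=\langle z\varphi_n,\varphi_{n+1}\rangle\leq\rho$. By Lemma \ref{divide}, the functions $\varphi_n/\varphi_{n+1}=\gamma_nr_n$ are uniformly bounded on a large circle, and integrating over that circle gives $\gamma_n\rightarrow b_{-1}$. This is the case $j=-1$. It also shows that (a) holds with $1/f=b_{-1}\phi_G$. By Theorem \ref{limits} we have $g(w)=\psi_G(w/b_{-1})$, so $a_j=b_{-1}^jb_j$ for $j\geq0$. Since $\kappa_{n-1-j}/\kappa_{n-1}\rightarrow b_{-1}^j$, we conclude that $M_{n-j,n}\rightarrow b_j$. Finally, $g^k$ and $\psi_G^k$ have the same constant term, which is the mean of $\psi_G^k$ over the unit circle.
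\end{proof}

\end{document}
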